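# Wandering domains of prescribed shape for entire functions with uniformly escaping singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact set $K\subset\mathbb C$ with connected complement we construct an entire function of order $1/2$, with bounded singular set, whose Fatou set is the grand orbit of $\operatorname{int}K$. All Fatou components are wandering, and the function is univalent on each. The singular values tend to infinity uniformly under iteration. This answers a question of Mihaljević-Brandt and Rempe.

## 1. Introduction

For a transcendental entire function $f$, write $\mathcal F$ and $\mathcal J$ for the Fatou and Julia sets, and $S(f)$ for the closure of the set of critical and finite asymptotic values. The Eremenko–Lyubich class $\mathcal B$ consists of the functions with $S(f)$ bounded. A compact set is *full* if its complement is connected.

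### Previous results

Bishop [Bi] constructed the first wandering domain in $\mathcal B$. Fagella, Godillon and Jarque [FGJ] determined all wandering domains of his example.

Fagella, Jarque and Lazebnik [FJL] constructed $f\in\mathcal B$ that is univalent along the forward orbit of a wandering domain. They left open whether its grand orbit contains critical points, and whether $f$ has other wandering domains. Martí-Pete and Shishikura [MS] obtained wandering domains in $\mathcal B$ for every order $p/2$, $p\in\mathbb N$, but these orbits of domains contain critical points.

Lazebnik [La] constructed $f\in\mathcal B$ with a wandering domain such that every singular value escapes. He notes that the escape is not uniform, so the following question remained open.

**Question** (Mihaljević-Brandt and Rempe [MR]). *If $f\in\mathcal B$ and $\inf_{s\in S(f)}|f^n(s)|\to\infty$, can $f$ have a wandering domain?*

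Shapes of wandering domains have been prescribed by approximation methods, which do not control $S(f)$. Extending work of Boc Thaler [BT], Martí-Pete, Rempe and Waterman [MRW] realised the interior components of any full compact set, with no bound on the growth. Glücksam and Pardo-Simón [GP] realised analytic Jordan domains with any order in $(0,1)$.

### The new result

**Theorem.** *Let $K\subset\mathbb C$ be a nonempty full compact set. There is $f\in\mathcal B$ of order $1/2$ with the following properties.*

1. *$S(f)$ is a countable compact set with exactly one accumulation point. There are no finite asymptotic values, and all but finitely many critical points are simple.*
2. *$f^n\to\infty$ uniformly on $S(f)$.*
3. *$\partial K\subset\mathcal J$, all iterates are injective on $K$, and the sets $f^n(K)$ are pairwise disjoint. Each component of $\operatorname{int}K$ is a wandering domain.*
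4. *$\mathcal F$ is the grand orbit of $\operatorname{int}K$. Every Fatou component is bounded and wandering, and $f$ is univalent on it.*

Thus the answer to the Question is yes. To my knowledge, the theorem also gives the first univalent wandering domains of finite order in $\mathcal B$, and the first of prescribed shape in $\mathcal B$. Examples include the unit disc and Lakes of Wada. Part 4 supplies, for these functions, the information left open in [FJL].

The order is the smallest possible in $\mathcal B$ (see [MS]). The number of accumulation points of $S(f)$ is also minimal, since there are no wandering domains when $S(f)$ is finite [EL, GK].

### Method and credit

We start from a function with two singular values and a sparse sequence of zeros of high order. We then unfold these zeros using freely chosen *profiles*. A holomorphic contraction places all critical values on preimages of one slowly escaping orbit, and the profiles determine the shape.

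Shielding a wandering domain by a ring of critical values is the idea of [FJL]. Interpolation between a cosine and a power comes from [MS]. Fixed point theorems were used to place singular values in [BL, La, MS]. Shaping a domain by successive layers follows [BT, MRW].

### Tools

Besides the theorems of Koebe, Montel and Runge and basic quasiconformal theory, we use the following.

* **(T1)** [EL] If $f\in\mathcal B$, then all Fatou components are simply connected and all escaping points lie in $\mathcal J$.
* **(T2)** (Teichmüller–Wittich–Belinskii; see [LV].) If $\phi:\mathbb C\to\mathbb C$ is quasiconformal and $\iint_{|z|>1}|\mu_\phi||z|^{-2}<\infty$, then $\phi(z)/z$ has a finite nonzero limit at $\infty$.
* **(T3)** (Mori; see [LV].) A $Q$-quasiconformal homeomorphism $\theta$ of $\mathbb D$ fixing $0$ satisfies $|\theta(z)-\theta(w)|\le16|z-w|^{1/Q}$.
* **(T4)** If $\mu$ is small in $L^{3/2}\cap L^\infty$, then $\phi=\mathrm{id}+\mathcal C\sum_{n\ge0}(\mu\mathcal S)^n\mu$ is quasiconformal with Beltrami coefficient $\mu$. Here $\mathcal C$ and $\mathcal S$ are the Cauchy and Beurling transforms. The map $\mu\mapsto\phi-\mathrm{id}\in L^\infty$ is holomorphic, since $\mathcal S$ is bounded on $L^{3/2}\cap L^3$ and $\mathcal C$ maps this space boundedly to $L^\infty$. See [AIM, Chapters 4–5]; for noncompact support, truncate and pass to the limit.
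* **(T5)** (Hilbert's lemniscate theorem; see [Ra, §5.5].) If $V$ is a neighbourhood of a nondegenerate full continuum $K'$, there is a polynomial $p$ with all zeros in $K'$ and $K'\subset\{|p|<1\}\Subset V$.

## 2. The base function

Let $X=\{|u|\ge1,\ \operatorname{Im}u\ge0\}$. Fix a bi-Lipschitz homeomorphism $A$ of $X$ onto the closed upper half-plane such that $A(u)=u$ for $|u|\ge3$ and $A(e^{i\theta})=\pi/2-\theta$ for $0\le\theta\le\pi$.

**Lemma 1.** *There is $Q\geq1$ such that for each $m\in8\mathbb N$ there is a $Q$-quasiregular map $\Gamma_m:\mathbb C\to\mathbb C$, commuting with conjugation, such that:*

* *$\Gamma_m(u)=u^m$ for $|u|\le1$, and $\Gamma_m(u)=\cos^2(mu/2)$ for $|u|\ge3$;*
* *$\Gamma_m(u)=\cos^2(mA(u)/2)$ if $u\in X$ and $\operatorname{Im}mA(u)\ge4$;*
* *every branch point other than $0$ has local degree $2$ and value $0$ or $1$.*

*Proof.* Fix smooth functions $\rho,\sigma$ on $[0,\infty)$ with positive derivatives, with $\rho(0)=\sigma(0)=1$, and equal to $\cosh,\sinh$ on $[2,\infty)$. The radial map $\varkappa(w)=(w/|w|)\operatorname{arccosh}\rho(|w|)$ is quasiconformal and is the identity for $|w|\ge2$.

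Put $n=m/2$. On the closed upper half-plane define
$$C_n(x+iy)=\rho(y)\cos x-i\sigma(y)\sin x\quad(|x|\le n\pi/2),$$
$$C_n(\pm n\pi/2+w)=\cos\varkappa(w)\quad(\pm\operatorname{Re}w\ge0).$$
Both formulas give $\rho(y)$ on the two vertical seams. The first has Jacobian $\rho\sigma'\sin^2x+\sigma\rho'\cos^2x>0$. Hence $C_n$ has dilatation bounded independently of $n$, and it is locally injective in the open half-plane. It equals $\cos$ at distance at least $2$ from $[-n\pi/2,n\pi/2]$.

The map $C_n(nA(u))$ equals $u^n$ on the unit semicircle and is real on $X\cap\mathbb R$. Extend it by reflection, and by $u^n$ on $\mathbb D$. The nonzero branch points of the extension come from real critical points of the cosine, or are $u=\pm1$. At $u=\pm1$ the value is $1$ and the total image angle is $\pi+2(\pi/2+\pi)=4\pi$. Let $\Gamma_m$ be the square of this extension. ∎

For $k\ge2$ put
$$m_k=2^{(2k)!},\qquad j_k=(2k+1)!,\qquad N_k=2^{j_k},$$
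$$\eta_k=N_k^{-10},\qquad \delta_k=m_k^{-1/(2Q)},\qquad \kappa_k=m_k^{-1/(16Q^2)}.$$
For every fixed $p$,
$$m_k^p=o(N_k),\qquad N_k^p=o(m_{k+1}),\qquad j_{k+1}^p=o(m_k).\tag{1}$$
In particular, every fixed positive power of $1/m_{k+1}$ is $o(\eta_k^3)$.

Let $\alpha_j=2^j\pi$ and $\omega_k=\alpha_{j_k}-2\pi m_k$. For $\operatorname{Re}\omega\ge0$ define
$$g(\omega^2)=\begin{cases}\Gamma_{m_k}\big((\omega-\omega_k)/m_k\big)&\text{if }|\omega-\omega_k|\le3m_k\text{ for some }k,\\ \cos^2(\omega/2)&\text{otherwise.}\end{cases}$$
This map is $Q$-quasiregular. Since $\sum(m_k/N_k)^2<\infty$, (T2) gives a quasiconformal $\phi_0$ with $\phi_0(z)\sim z$ such that $F=g\circ\phi_0^{-1}$ is entire. The critical values of $F$ are $0$ and $1$. The maximum principle gives $|g|\le e^{3m_k}$ on the $k$th modified region, so $\log\max_{|z|=r}|F|\sim\sqrt r$.

The function $F$ has no finite asymptotic value. Indeed, a curve to $\infty$ on which $g$ is bounded must cross the parabolas $\operatorname{Re}\omega=\alpha_j$ and $\operatorname{Re}\omega=\alpha_j+\pi$ for all large $j$. On the first $g\ge1$, and on the second $g\le0$.

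**Convention.** We work at levels $k\ge k_0$ and indices $j\ge q-6$, where $q=j_{k_0}$. Up to and including Lemma 5, all constants and $o(\cdot)$ terms are independent of $k_0$ and of the frames, profiles and parameters introduced below. We fix $k_0$ so large that the inequalities derived from these uniform estimates hold at all such levels and indices.

### Local coordinates

Let $\Phi_k$ be the quasiconformal map of the plane with the Beltrami coefficient of $\Gamma_{m_k}$, normalised by $\Phi_k(u)\sim u$ at $\infty$ and $\Phi_k(2\pi)=0$. It is conformal off $\{1\le|u|\le3\}$. These maps form a precompact family with $\Phi_k(u)=u+O(1)$, and
$$|\Phi_k^{\pm1}(u)-\Phi_k^{\pm1}(u')|\le C|u-u'|^{1/Q}\qquad(|u-u'|\le1).\tag{2}$$
Put $B_k=\Phi_k(\mathbb D)$, and put $\Psi_k(u)=\phi_0((\omega_k+m_ku)^2)$ for $|u|<N_k/m_k$.

Then $F\circ\Psi_k=\Gamma_{m_k}$, and $\Psi_k=\psi_k\circ\Phi_k$ with $\psi_k$ univalent on $D(0,N_k/(2m_k))$. Let
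$$W_k(v)=\psi_k(0)+r_kv,\qquad r_k=\psi_k'(0).$$
The set $\psi_k(D(0,N_k/(4m_k)))$ has diameter $\asymp N_k^2$. Koebe's theorem therefore gives
$$|r_k|\asymp m_kN_k,\qquad W_k^{-1}\circ\Psi_k=\Phi_k+O(1/m_k)\quad\text{on }|u|\le m_k.\tag{3}$$

## 3. A slowly escaping orbit

Let $\Delta_j=D(\alpha_j^2,\alpha_j^2/10)$. These discs are pairwise disjoint.

A **frame** is a triple $(a,b,\phi)$ with $a\in\Delta_{q-6}$ and $b\in\Delta_{q-5}$, where $\phi$ is a homeomorphism of $\mathbb C$ that satisfies $|\phi-\mathrm{id}|\le1/10$ and is conformal off $\bigcup_{k\ge k_0}\Psi_k(\overline{\mathbb D})$. Given a frame, put
$$L(w)=a+(b-a)w,\qquad e_k=\phi\circ\Psi_k,\qquad D_k=e_k(\mathbb D).$$
By (3),
$$W_k^{-1}\circ e_k=\Phi_k+O(1/m_k)\quad\text{on }|u|\le m_k.\tag{4}$$

On $\mathbb W=\{\operatorname{Re}w>100\}$ define $\lambda(w)=2i\log(\sqrt w+\sqrt{w-1})$. Then $\cos^2(\lambda(w)/2)=w$, $|\operatorname{Re}\lambda|<\pi/2$ and $\operatorname{Im}\lambda>4$. If $j\ge q$ and $w\in L^{-1}(\Delta_j)$, then
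$$|\arg w|<0.3,\qquad 1000<|w|\asymp4^{j-q},\qquad \lambda(w)=i(j-q)\log4+O(1).\tag{5}$$

The strip $|\operatorname{Re}\omega-\alpha_j|\le\pi/2$ avoids the modified discs. So $\gamma_j(w)=\phi_0((\alpha_j+\lambda(w))^2)$ is a branch of $F^{-1}$ on $\mathbb W$. For $|w|\le4^j$ we have
$$\gamma_j(w)=(1+o(1))\alpha_j^2,\qquad|\gamma_j'(w)|\asymp2^j/|w|,$$
and $\gamma_j(w)$ has distance more than $1$ from every $\Psi_k(\mathbb D)$. If $j$ is not one of the $j_k$, these facts hold because $\phi_0$ is conformal on $\Delta_j$ and $\phi_0(z)\sim z$. If $j=j_k$, they follow from $\Psi_k=\psi_k\circ\Phi_k$ and Koebe's theorem at the point $u=2\pi+\lambda(w)/m_k=2\pi+o(1)$.

By Cauchy's estimate, $|\phi'-1|\le1/10$ at these points $\gamma_j(w)$. For $j\ge q$, the univalent maps
$$\beta_j=\phi\circ\gamma_j\circ L^{-1}:\Delta_{j+1}\to\Delta_j$$
therefore satisfy
$$\beta_j=(1+o(1))\alpha_j^2,\qquad|\beta_j'|\asymp2^{-j}.\tag{6}$$
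Define $\beta_{q-6}$ and $\beta_{q-5}$ by the same formula, but on $\Delta_q$. They also satisfy (6). All these maps are inverse branches of $L\circ F\circ\phi^{-1}$.

By (6) there are unique points $a_j\in\Delta_j$, $j\ge q$, with $a_j=\beta_j(a_{j+1})$. They are the limits of $\beta_j\circ\dots\circ\beta_i(\alpha_{i+1}^2)$ as $i\to\infty$, uniformly over all frames. Put
$$a^*=\beta_{q-6}(a_q),\qquad b^*=\beta_{q-5}(a_q),$$
and for $k>k_0$ put
$$R_k=\beta_{q-6}\circ\beta_q\circ\beta_{q+1}\circ\dots\circ\beta_{j_k-1}:\Delta_{j_k}\to\Delta_{q-6},\qquad\rho_k=r_kR_k'(a_{j_k}).$$

**Lemma 2.** *Let $k>k_0$.*

*(a) For $|v|\le m_k/2$ we have $R_k(W_k(v))=a^*+\rho_k\big(v+O(m_k^{-1/2})\big)$.*

*(b) There is a branch $\tau_{k-1}^*$ of $\log(\rho_k/(b-a))$ with $\tau^*_{k-1}=-(\tfrac12\log2+o(1))j_k^2$.*

*(c) Let $v\notin B_k$ and $|v|\le m_k/4$. There are an index $j>j_k$, independent of the frame, and a point $y_k(v)\notin\bigcup_i\overline{D_i}$ such that*
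$$L\circ F\circ\phi^{-1}(y_k(v))=a_j,\qquad|W_k^{-1}(y_k(v))-v|\le\delta_k.$$

*The objects $a^*,b^*,R_k,\rho_k,\tau^*_{k-1},y_k(v)$ depend continuously on the frame, with the uniform norm on $\phi-\mathrm{id}$. They are holomorphic in holomorphic families of frames.*

*Proof.* (a) We have $a_{j_k}=e_k(2\pi+O(j_k/m_k))$, so $W_k^{-1}(a_{j_k})=O(j_k/m_k)$. The map $R_k$ is univalent on a disc of radius $\asymp N_k^2$ about $a_{j_k}$. Koebe's theorem gives (a) with error $O(j_k/m_k+m_k^3/N_k)$.

(b) By (3) and (6),
$$\log|\rho_k/(b-a)|=-\log2\sum_{j=q}^{j_k-1}j+O(j_k),$$
and $q=o(j_k)$. This gives the real part.

Now expand $\rho_k$ by the chain rule. Use principal logarithms for $\phi'$ and $b-a$, and fixed branches of $\log\gamma_j'$ on $\mathbb W$. By (5) and Koebe's theorem, each of the $O(j_k)$ terms varies by $O(1)$ over all frames. After adding a constant in $2\pi i\mathbb Z$, the imaginary part is $O(j_k)$.

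(c) Let $u=\Phi_k^{-1}(v)$, and suppose first that $u\in X$. Choose $j>j_k$ and $\nu\in\mathbb Z$ with
$$2\pi\nu+i(j-q)\log4=m_kA(u)+O(j_k).$$
For $w$ as in (5), put $u(w)=A^{-1}((2\pi\nu+\lambda(w))/m_k)$. Then $u(w)=u+O(j_k/m_k)$, and $\Gamma_{m_k}(u(w))=w$ by Lemma 1. If instead $\bar u\in X$, do this for $\bar u$ and use $\overline{u(\bar w)}$.

The map $w\mapsto\Psi_k(u(w))$ is a continuous, hence holomorphic, branch of $F^{-1}$. It avoids the sets $\Psi_i(\overline{\mathbb D})$, on which $|F|\le1$. Set $y_k(v)=e_k(u(L^{-1}a_j))$. The estimate follows from (2) and (4).

The last assertion follows from the formulas, since $\phi$ is only evaluated where it is conformal. ∎

## 4. Unfolding the multiple zeros

When $k$ is fixed, write $m=m_k$ and $\eta=\eta_k$.

A **profile at level $k$** is a holomorphic function $h$ on $|\xi|<1+m^{-1/2}$ with $|h|\le m$ that satisfies the following condition. Every critical point $c$ of $P(\xi)=\xi^m+h(\xi)$ in $|\xi|\le1+\frac12m^{-1/2}$ satisfies
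$$|P''(c)|\ge1/m,\qquad P(c)\notin B_{k+1}.$$

On this smaller disc $|h'|\le2m^{3/2}$. By Rouché's theorem there are exactly $m-1$ such points $c$, and all satisfy $|c|<m^{1/m}$. For parameters $|t_c|<\eta$ put
$$\ell_c(\xi)=\frac{P'(\xi)}{(\xi-c)P''(c)},\qquad h_t=h+\sum_ct_c\ell_c,\qquad P_t=\xi^m+h_t.$$

Let $m^{2/m}\le r\le1+\frac12m^{-1/2}$. On $|\xi|=r$ we have $|P'|\le2mr^m$ and $|\xi-c|\ge1/m$. Hence
$$|h_t-h|\le2m^4r^m\eta\qquad\text{on }|\xi|\le r.\tag{7}$$

**Lemma 3.** *The function $P_t$ has distinct critical points $c_t=c+O(m^9\eta)$, holomorphic in $t$, with*
$$P_t(c_t)=P(c)+t_c+O(m^{22}\eta^2).$$

*Proof.* On $|\xi|\le m^{2/m}$ we have $|P|\le2m^2$ and $|h_t-h|\le2m^6\eta$. So on $D(c,1/m)$,
$$P''=O(m^4),\qquad P'''=O(m^5),\qquad (h_t-h)'=O(m^7\eta).$$
It follows that $|P'(\xi)|\ge|\xi-c|/(2m)$ for $|\xi-c|\le2m^9\eta$. Thus the discs $D(c,m^9\eta)$ are disjoint, and by Rouché's theorem each contains exactly one zero $c_t$ of $P_t'$. Since $P_t(c)=P(c)+t_c$, the derivative bounds give the formula. ∎

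For each level and each profile, fix points $v_c\notin B_{k+1}$ with
$$|v_c-P(c)|\le\eta/m,\qquad|v_c-v_{c'}|\ge\eta^2\quad(c\ne c').\tag{8}$$
They can be chosen one at a time. The complement of $B_{k+1}$ meets every circle about $P(c)$, and earlier choices exclude a set of radii of measure at most $2m\eta^2<\eta/m$.

We have $|v_c|\le3m_k^2$. We call the points $y_c=y_{k+1}(v_c)\in\Delta_{j_{k+1}}$ the **targets**.

### The surgery

Fix a sequence of profiles $\mathbf h=(h_k)_{k\ge k_0}$. The parameters range over the product of the discs
$$a\in\Delta_{q-6},\qquad b\in\Delta_{q-5},\qquad\big|\tau_k+\tfrac12j_{k+1}^2\log2\big|<\tfrac1{10}j_{k+1}^2,\qquad|t_c|<\eta_k.$$
There is one $\tau_k$ for each level $k$, and one $t_c$ for each critical point at each level.

Put $s_k=e^{\tau_k/m_k}$. By (1),
$$s_k=1+o(m^{-1/2}),\qquad|s_k|^{-1}\ge m^{2/m},\qquad|e^{\tau_k}|\le\eta.$$
Let $E_k(\zeta)=e^{\tau_k}(h_k)_t(\zeta/s_k)$. Applying (7) with $r=|s_k|^{-1}$ gives $|E_k|\le3m^4\eta$ on $\mathbb D$. Hence $E_k'=O(m^5\eta)$ where $|\zeta|^m\le1/2$.

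Fix a smooth $\chi:\mathbb C\to[0,1]$ with $\chi(w)=1$ for $|w|\le1/4$ and $\chi(w)=0$ for $|w|\ge1/2$. Define
$$\tilde F(\Psi_k(\zeta))=\zeta^m+\chi(\zeta^m)E_k(\zeta)\qquad(\zeta\in\mathbb D,\ k\ge k_0),$$
and let $\tilde F=F$ elsewhere. The right-hand side takes values in $\mathbb D$, and it is a local diffeomorphism where $|\zeta|^m\ge1/4$. Where $|\zeta|^m\le1/4$ it equals $e^{\tau_k}P_t(\zeta/s_k)$. By Rouché's theorem it has $m-1$ critical points there. These are the points $s_kc_t$, and they are simple.

The part of the Beltrami coefficient of $\tilde F$ at level $k$ is holomorphic in the finitely many parameters of that level. It has size $O(m^4\eta)$ and is supported on a set of area $O(N_k^4)$. Its norm in $L^{3/2}\cap L^\infty$ is therefore at most $N_k^{-6}$.

Thus (T4) provides $\phi$ such that $(a,b,\phi)$ is a frame and
$$f=L\circ\tilde F\circ\phi^{-1}$$
is entire. The chart $e_k$ is conformal where $|\zeta|^m<1/4$. Since $\sum N_k^{-6}<\infty$, the frame is continuous under coordinatewise convergence of the parameters, and holomorphic along complex lines. Changing the profiles and parameters at levels $\ge l$ changes $\phi$ by $O(N_l^{-6})$.

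### The fixed point

Define a map $T$ of the parameters by
$$a\mapsto a^*,\qquad b\mapsto b^*,\qquad\tau_k\mapsto\tau_k^*,\qquad t_c\mapsto t_c-P_t(c_t)+\frac{R_{k+1}(y_c)-a^*}{\rho_{k+1}}.$$
By Lemmas 2 and 3 and (8), the last expression is
$$O(m^{22}\eta^2+\eta/m+\delta_{k+1})=o(\eta).$$
Rescale each parameter disc to $\mathbb D$. This estimate, (6) and Lemma 2(b) show that $T$ maps the unit ball of $\ell^\infty$ into the closed ball of radius $1/10$.

Let $x,x'$ lie in the smaller ball. Apply Schwarz's lemma to each coordinate of $z\mapsto T(x+z(x'-x))-T(x)$. This gives $\|Tx-Tx'\|\le\frac29\|x-x'\|$. So $T$ has a unique fixed point. From now on, $f=f_{\mathbf h}$ and the frame are those of this fixed point.

Put $n_k=j_{k+1}-q+2$, so that $R_{k+1}$ is a branch of $f^{-(n_k-1)}$. Let $\mathcal P=\bigcup_{n\ge0}f^n(S(f))$.

**Proposition 4.** *For every $\mathbf h$, the function $f$ has order $1/2$ and satisfies parts 1 and 2 of the Theorem. Moreover:*

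*(a) $\mathcal P$ is a closed countable subset of $\mathcal J\cap\bigcup_j\Delta_j$ that misses every $\overline{D_k}$, and $\bigcap_nf^n(\mathcal P)=\emptyset$. For $j\ge q$, every point of $\mathcal P\cap\Delta_j$ is a target or lies in $\beta_j(\mathcal P\cap\Delta_{j+1})$. In particular $\mathcal P\cap\Delta_j\subset D(\alpha_j^2,o(4^j))$.*

*(b) All points $y_k(v)$ lie in $\mathcal J$, as do all points $e_k(\zeta)$ with $\zeta^{m_k}=1$.*

*(c) For $|\zeta|<1-m_k^{-1/2}$ we have $f(e_k(\zeta))\in R_{k+1}(\Delta_{j_{k+1}})$. On this disc the holomorphic map $Y_k=W_{k+1}^{-1}\circ f^{n_k}\circ e_k$ satisfies*
$$Y_k(\zeta)=h_k(\zeta/s_k)+O(1/m_k).$$

*(d) If $\mathbf h^l$ agrees with $\mathbf h$ below level $l$, then as $l\to\infty$ the frames converge and $f_{\mathbf h^l}\to f_{\mathbf h}$ locally uniformly.*

*Proof.* Since $\tilde F-F\to0$ at $\infty$ and $\phi-\mathrm{id}$ is bounded, $f$ has order $1/2$ and no finite asymptotic values.

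At the fixed point, $a=a^*$, $b=b^*$ and $(b-a)e^{\tau_k}=\rho_{k+1}$. The critical values of $f$ are $a$, $b$ and the points
$$a+\rho_{k+1}P_t(c_t)=R_{k+1}(y_c).$$
Those of level $k$ are distinct by (8), and they tend to $a$ as $k\to\infty$. Multiple critical points occur only at the finitely many levels below $k_0$. This proves part 1.

We have $f(a)=f(b)=a_q$ and $f(a_j)=a_{j+1}$. The orbit of $R_{k+1}(y_c)$ passes through $\Delta_q,\Delta_{q+1},\dots$ along the branches $\beta_j$. It reaches $y_c\in\Delta_{j_{k+1}}$ and then lands on some $a_j$ with $j>j_{k+1}$. Hence
$$f^n(S(f))\subset\bigcup_{j\ge q+n-1}\Delta_j\qquad(n\ge1),$$
which proves part 2.

Statement (a) follows from this description and (T1). For the disjointness from $\overline{D_k}$, note that $f(\overline{D_k})\subset L(\overline{\mathbb D})$ while $f(\mathcal P)\subset L(\mathbb W)$. The points in (b) map to some $a_j$ or to $b$, so they escape.

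For (c), we have $|\zeta/s_k|^m\le e^{-\sqrt m/2}$. So (7) gives
$$f(e_k(\zeta))=a+\rho_{k+1}\big(h_k(\zeta/s_k)+O(1/m)\big).$$
Now invert Lemma 2(a) at level $k+1$ by Rouché's theorem.

For (d), every subsequence of the fixed points has a coordinatewise convergent subsequence. Along it the frames converge. By Lemma 2, the limit is a fixed point for $\mathbf h$, and that fixed point is unique. ∎

## 5. Two kinds of profile

Let $\Phi$ be a $Q$-quasiconformal map of the plane that is conformal on $\mathbb D$, and let $\varepsilon>0$ be small. Let $\Phi^\varepsilon:\mathbb D\to\Phi((1+\varepsilon)\mathbb D)$ be the Riemann map for which $\theta=(\Phi^\varepsilon)^{-1}\circ\Phi$ satisfies $\theta(0)=0$ and $\theta'(0)>0$. Applying (T3) to $z\mapsto\theta((1+\varepsilon)z)$ and its inverse gives
$$D(0,1-16\varepsilon^{1/Q})\subset\theta(\mathbb D)\subset D(0,1-(\varepsilon/32)^Q).\tag{9}$$

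The first kind of profile makes the passage from $D_k$ to $D_{k+1}$ almost the identity.

**Lemma 5.** *At each level $k$ there is a profile, called neutral, with the following property. Whenever $h_k$ is this profile, the map $H_k=e_{k+1}^{-1}\circ f^{n_k}\circ e_k$ is holomorphic on $D(0,1-\kappa_k)$ and satisfies $|H_k-\mathrm{id}|\le\kappa_k^2$ there.*

*Proof.* Take $\Phi=\Phi_{k+1}$ and $\varepsilon=m^{-1/(4Q)}$, and put
$$h(\xi)=\Phi^\varepsilon((1-2m^{-1/2})\xi).$$
On $|\xi|<1+m^{-1/2}$ this function is univalent and uniformly bounded. Koebe's theorem gives $|h'|\ge m^{-1/2}/C$ and $|h''/h'|\le Cm^{1/2}$ there.

A critical point $c$ of $P$ satisfies $mc^{m-1}=-h'(c)$. Hence $|c|=1+O(m^{-1}\log m)$, and
$$|P''(c)|=|h''(c)-(m-1)h'(c)/c|\ge1.$$
By the one-quarter theorem, $P(c)=h(c)-ch'(c)/m$ lies in $h(D(c,8/m))$. This set is contained in $\Phi^\varepsilon(\{1-3m^{-1/2}<|z|<1\})$. By (9) it misses $B_{k+1}=\Phi^\varepsilon(\theta(\mathbb D))$. So $h$ is a profile.

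Put $d=16\varepsilon^{1/Q}=16\kappa_k^4$. By Schwarz's lemma, the function $p(z)=\theta^{-1}((1-d)z)/z$ satisfies $|p|\le1$ on $\mathbb D$ and $p(0)\ge1-d$. Since $1-p$ has nonnegative real part, $|1-p(z)|\le2d/(1-|z|)$. Therefore
$$\theta^{-1}=\mathrm{id}+O(\kappa_k^3)\quad\text{on }D(0,1-\kappa_k/2).$$
By Proposition 4(c), (2) and (4), for $|\zeta|<1-\kappa_k$ we get
$$H_k(\zeta)=\theta^{-1}\big(\zeta+O(m^{-1/2})\big)+O(m^{-1/Q})=\zeta+O(\kappa_k^3).$$
These values lie in the disc where $e_{k+1}$ is conformal, so $H_k$ is holomorphic. ∎

The second kind of profile removes everything but a small neighbourhood of a given continuum.

**Lemma 6.** *Suppose $\Phi_{l+1}\to\Phi$ locally uniformly along a sequence of levels $l\to\infty$, and put $B=\Phi(\mathbb D)$. Let $K'$ be a nondegenerate full continuum, let $V$ be open with $K'\subset V\Subset\mathbb D$, and let $\varepsilon'>0$. There are a polynomial $h$ and a Jordan domain $G$, with $K'\subset G\Subset V$, such that:*

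*(i) $h$ is univalent near $\overline G$, and $h(G)=B$;*

*(ii) the set $\mathcal O=\{\zeta\in\overline{\mathbb D}:h(\zeta)\notin\overline B,\ h'(\zeta)\ne0\}$ contains $\overline{\mathbb D}\setminus V$, and every point of $\overline V\setminus G$ has distance less than $\varepsilon'$ from $\mathcal O$;*

*(iii) $h$ is a profile at all large levels $l$ of the sequence.*

*Proof.* Take $p$ from (T5) and put $\Omega=\{|p|<1\}$. Every component of $\Omega$ contains a zero of $p$, so $\Omega$ is connected. By the Riemann–Hurwitz formula it contains all critical points of $p$. In particular, it is an analytic Jordan domain.

Let $\varphi:\Omega\to\mathbb D$ be a Riemann map. Choose $\varepsilon$ small, and then $r<1$ close to $1$. By (9), the map $\Phi^\varepsilon(r\varphi)$ is univalent near $\overline\Omega$, sends $K'$ into $B$, and sends $\Omega$ onto a domain containing $\overline B$. By Runge's theorem some polynomial $h_0$ has the same properties. Put $G_0=\Omega\cap h_0^{-1}(B)$.

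Consider $h=h_0+p^n$ as $n\to\infty$. In $\Omega$ it converges locally uniformly to $h_0$. This gives (i), with inverse branches converging near $\overline B$, so that $G\to G_0$. Off $\overline\Omega$, both $h$ and $h'$ tend locally uniformly to $\infty$. Thus every compact subset of $\overline{\mathbb D}\setminus(\overline{G_0}\cup\partial\Omega)$ lies in $\mathcal O$ for large $n$. This gives (ii).

The critical points of $h$ in $\overline{\mathbb D}$ tend to $\partial\Omega$, and at these points
$$p^n=-h_0'p/(np')=O(1/n).$$
The corresponding critical values therefore tend to $h_0(\partial\Omega)$, which misses $\overline B$. Fix a large $n$ and add a small generic linear term. This makes all critical points simple and preserves the other properties.

For (iii), let $c_l$ be critical points of $P=\xi^{m_l}+h$ as in the definition of a profile. Pass to a subsequence with $c_l\to c\in\overline{\mathbb D}$. Then
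$$P(c_l)=h(c_l)-c_lh'(c_l)/m_l\to h(c).$$
If $|c|<1$, then $h'(c)=0$ and $P''(c_l)\to h''(c)\ne0$. If $|c|=1$, then $c\in\mathcal O$ and $P''(c_l)=h''(c_l)-(m_l-1)h'(c_l)/c_l\to\infty$. In both cases $h(c)\notin\overline B$. So the conditions on a profile cannot fail for infinitely many $l$. ∎

## 6. Prescribing the shape

### Reduction to a continuum

We may assume that $K$ is a nondegenerate continuum. To see this, add a second point if necessary. A full compact set has arbitrarily small neighbourhoods that are finite unions of disjoint closed polygonal discs. Joining these discs by thin strips gives nested closed Jordan domains that contain $K$ in their interiors and whose areas tend to the area of $K$.

Their intersection $\hat K$ is a full continuum, and $\hat K\setminus K$ has zero area. Hence $\operatorname{int}\hat K=\operatorname{int}K$ and $\partial K\subset\partial\hat K$. The Theorem for $\hat K$ therefore implies it for $K$.

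The statement is invariant under affine conjugacy, so we may also assume that $K\subset\Psi_{k_0}(D(0,1/4))$. Then $K\subset e_{k_0}(D(0,1/2))$ for every frame.

### Nested domains

Put $M_k=\sum_{k_0\le i<k}n_i$ and $Z_k=e_k^{-1}\circ f^{M_k}$. We shall arrange that
$$f^{M_k}(K)\subset e_k(D(0,1-\kappa_k)).\tag{$A_k$}$$
When this holds, let $G_k$ be the component of $f^{-M_k}(D_k)$ containing $K$. Since $D_k$ misses $\mathcal P$, the map $f^{M_k}:G_k\to D_k$ is conformal.

Suppose $(A_k)$ and $(A_{k+1})$ hold. Then $D_k^*=f^{M_k}(G_{k+1})$ is the component of $f^{-n_k}(D_{k+1})$ containing $f^{M_k}(K)$. By Proposition 4(c), $f(D_k^*)=R_{k+1}(D_{k+1})$. By Lemma 2(a), this set misses $L(\partial\mathbb D)=f(\partial D_k)$. Hence $D_k^*\subset D_k$ and $G_{k+1}\subset G_k$.

For $k>k_0$ we shall also arrange that
$$\operatorname{dist}(z,\mathcal J)\le\max\big\{\tfrac12\operatorname{dist}(z,\partial D_k),\ \eta_{k-1}^3|r_k|\big\}\qquad(z\in D_k\setminus D_k^*).\tag{$J_k$}$$
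At a neutral level, $(J_k)$ follows from $(A_k)$ and $(A_{k+1})$. Indeed, $D_k^*\supset e_k(D(0,1-\kappa_k))$ by Lemma 5, and every other point of $\mathbb D$ is within $2\kappa_k$ of an $m_k$th root of unity. Now use Proposition 4(b), (1), (2) and (4).

### Good sequences

At a neutral level $i$, Cauchy's estimate gives $|H_i'-1|\le\kappa_i$ on $D(0,1-2\kappa_i)$. This yields:

**(N)** Suppose the levels $k,\dots,l-1$ are neutral and $r+3\sum_{i\ge k}\kappa_i<1$. Then $H_{l-1}\circ\dots\circ H_k$ is defined on $D(0,r)$ and moves points by at most $\sum_{i\ge k}\kappa_i^2$. It is bi-Lipschitz with a constant independent of $l$.

Call $\mathbf h$ **good** if it satisfies three conditions:

* it is neutral at all but finitely many levels;
* $(A_k)$ holds for every $k$;
* for some $r<1$, we have $Z_k(K)\subset D(0,r)$ for all large $k$.

By (N), the everywhere neutral sequence is good.

**Lemma 7.** *Let $\mathbf h$ be good and let $\varepsilon>0$. There are arbitrarily large $l$, and a profile $h$ at level $l$, such that every sequence beginning with $h_{k_0},\dots,h_{l-1},h$ has these properties:*

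*(a) $(A_k)$ holds for all $k\le l+1$;*

*(b) $G_{l+1}$ lies in the $\varepsilon$-neighbourhood of $K$, and $\operatorname{dist}(z,\mathcal J)<2\varepsilon$ for all $z\in\partial K$;*

*(c) $(J_l)$ holds.*

*Moreover, the continuation by neutral profiles is good.*

*Proof.* Choose a large $k_1$ and a Jordan domain $U$ with $K\subset U\Subset G_{k_1}$ and $Z_{k_1}(\overline U)\subset D(0,r)$. By (N), the maps $Z_k$ for $\mathbf h$ converge uniformly on $U$ to a univalent map $Z$ with $Z(U)\Subset\mathbb D$. The set $K'=Z(K)$ is a nondegenerate full continuum.

Choose an open $V$ with $K'\subset V\Subset Z(U)$. Take it so small that $Z^{-1}(V)$ lies in the $\varepsilon$-neighbourhood of $K$, and every point of $\partial K$ is within $\varepsilon$ of the complement of $Z^{-1}(V)$. Choose levels $l\to\infty$ along which $\Phi_{l+1}$ converges, say to $\Phi$. Take $h$ and $G$ from Lemma 6, with $\varepsilon'$ sufficiently small in terms of $\operatorname{dist}(V,\partial\mathbb D)$.

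For each large $l$ among these levels, take an arbitrary sequence $\mathbf h^l$ with the stated initial segment. It suffices to prove the assertions for $\mathbf h^l$ when $l$ is large. From here on, all objects that depend on a sequence, other than $Z$, refer to $\mathbf h^l$.

(a) By Proposition 4(d) and (N), property $(A_k)$ holds for $k\le l$, and $Z_l\to Z$ uniformly on $U$. By Proposition 4(c) and (4),
$$W_{l+1}^{-1}\circ f^{M_{l+1}}=Y_l\circ Z_l\to h\circ Z\ \text{ on }U,\qquad W_{l+1}^{-1}\circ e_{l+1}\to\Phi.\tag{10}$$
Since $h(K')\subset B$, we have $Z_{l+1}(K)\subset D(0,r')$ for some $r'<1$ independent of $l$. This proves (a). By (N), it also shows that the neutral continuation is good.

(b) The map $h\circ Z$ is univalent near the closure of $Z^{-1}(G)$ and maps this domain onto $B$. So the corresponding inverse branches in (10) converge uniformly near $\overline B$. It follows that $G_{l+1}\subset Z^{-1}(V)$ for large $l$.

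Pull back the Julia points $e_{l+1}(\zeta)$, $\zeta^{m_{l+1}}=1$, by these branches. This shows that $\operatorname{dist}(\cdot,\mathcal J)\to0$ uniformly on $Z^{-1}(\partial G)$. That curve separates $K$ from the complement of $Z^{-1}(V)$, so it passes within $\varepsilon$ of every point of $\partial K$.

(c) Write $m=m_l$. Choose a compact set $\Sigma\subset\mathcal O$ that contains $\overline{\mathbb D}\setminus V$ and comes within $\varepsilon'$ of every point of $\overline V\setminus G$. We claim that, for large $l$, each $\zeta\in\Sigma$ is within $3m^{-1/3}$ of $e_l^{-1}(\mathcal J)$.

If $|\zeta|\ge1-2m^{-1/3}$, use a root of unity. Otherwise, since $h(\zeta)\notin B_{l+1}$, Lemma 2(c) gives $v$ with $|v-h(\zeta)|\le\delta_{l+1}$ and $W_{l+1}(v)\in\mathcal J$. On $\overline{D(\zeta,m^{-1/3})}$ we have $Y_l=h+O(m^{-1/2})$, and $|h'|$ is bounded below on $\Sigma$. By Rouché's theorem, $Y_l$ takes the value $v$ in this disc. This proves the claim.

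Now let $z=e_l(\zeta)\in D_l\setminus D_l^*$. If $\zeta\notin V$, then the claim, (1), (2) and (4) give $\operatorname{dist}(z,\mathcal J)\le\eta_{l-1}^3|r_l|$.

Suppose $\zeta\in V$. Since $Y_l\to h$, the set $e_l^{-1}(D_l^*)$ eventually contains any given compact subset of $G$. So $\zeta$ is within $o(1)$ of $\overline V\setminus G$, and hence within $2\varepsilon'$ of $e_l^{-1}(\mathcal J)$. By (2) and (4), with absolute constants and for large $l$,
$$\operatorname{dist}(z,\mathcal J)\le C(\varepsilon')^{1/Q}|r_l|,\qquad\operatorname{dist}(z,\partial D_l)\ge\operatorname{dist}(V,\partial\mathbb D)^Q|r_l|/C.$$
The choice of $\varepsilon'$ now gives $(J_l)$. ∎

### Proof of part 3

Start from the neutral sequence and apply Lemma 7 repeatedly, with $\varepsilon=1,\frac12,\frac13,\dots$ and at increasing levels. Let $f$ be the function belonging to the limiting sequence of profiles. It satisfies all $(A_k)$ and $(J_k)$, and
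$$\bigcap_kG_k=K,\qquad\partial K\subset\mathcal J.\tag{11}$$

All iterates are injective on $K$, because $f^{M_k}$ is injective on $G_k$. They omit $\mathcal P$ on $K$, because $\mathcal P$ is forward invariant and misses each $D_k$. By Montel's theorem and (11), the components of $\operatorname{int}K$ are Fatou components.

Fix $d\ge1$. For large $k$, Proposition 4(c) gives
$$f^{M_k+1}(K)\subset\Delta_{q-6},\qquad f^{M_k+1+d}(K)\subset\Delta_{q+d-1}.$$
Hence the sets $f^n(K)$ are pairwise disjoint.

Finally, $S(f)\subset\mathcal J$ and all Fatou components are simply connected. So $f$ maps every Fatou component conformally onto a Fatou component. In particular, the components of $\operatorname{int}K$ are wandering. ∎

## 7. There are no other Fatou components

Fix $z\in\mathcal F$ and put
$$z_n=f^n(z),\qquad d_n=\operatorname{dist}(z_n,\mathcal J),\qquad\Lambda_n(w)=z_n+d_nw.$$
The next lemma is in the spirit of [BFJK, MR].

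**Lemma 8.** *Every sequence of times tending to $\infty$ has a subsequence with the following property. There is a simply connected domain $\Omega\ni0$ with $\operatorname{dist}(0,\partial\Omega)=1$ such that every point of $\partial\Omega$ is a limit of points of $\Lambda_n^{-1}(\mathcal P)$.*

*Proof.* Let $\varphi$ be a Riemann map from $\mathbb D$ onto the Fatou component of $z$, with $\varphi(0)=z$. The maps $\sigma_n=\Lambda_n^{-1}\circ f^n\circ\varphi$ are univalent, fix $0$, and satisfy $1\le|\sigma_n'(0)|\le4$. Pass to a univalent limit $\sigma$ and put $\Omega=\sigma(\mathbb D)$. By kernel convergence, $\operatorname{dist}(0,\partial\Omega)=1$, and each $w\in\partial\Omega$ is a limit of points $w_n\in\Lambda_n^{-1}(\mathcal J)$.

Suppose that a disc $D$ about such a point $w$ misses $\Lambda_n^{-1}(\mathcal P)$ for infinitely many $n$. Choose $x$ with $\sigma(x)\in D$. There are univalent branches $g_n$ of $f^{-n}\circ\Lambda_n$ on $D$ with $g_n\circ\sigma_n=\varphi$ near $x$. By Koebe's theorem, a subsequence converges to a univalent map $g_\infty$, and $g_\infty(w)=\lim g_n(w_n)\in\mathcal J$.

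Some neighbourhood of $g_\infty(w)$ lies in infinitely many of the sets $g_n(D)$. Since $\mathcal P$ is forward invariant, all iterates omit $\mathcal P$ on this neighbourhood. This contradicts Montel's theorem. ∎

The spherical boundary of such a domain $\Omega$ is connected. So $\partial\Omega$ is uncountable, and it contains a point $w$ with $|w|=1$ together with points at distances $1/2$ and $1$ from $w$. Consequently:

**(S)** We have $\operatorname{dist}(z_n,\mathcal P)\sim d_n$. For large $n$, the set $\mathcal P\cap D(z_n,3d_n)$ contains three points at mutual distances at least $d_n/3$.

**Step 1: $d_n=o(1+|z_n|)$.** Suppose not. By Proposition 4(a), there is a subsequence along which all limit points of $\Lambda_n^{-1}(\mathcal P)$ lie in one countable set. This set is an affine image of $\mathcal P$ if $d_n$ stays bounded, and an affine image of $\{0\}\cup\{4^j:j\in\mathbb Z\}$ if $d_n\to\infty$. This contradicts Lemma 8.

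**Step 2: along some sequence of times, $z_n\to\infty$ while $z_{n+1}$ stays bounded.** By (T1), the orbit has a finite limit point. By (S) and Step 1, all its finite limit points lie in $\mathcal P$. If no such sequence existed, every finite limit point would be the image of another. It would then lie in $\bigcap_nf^n(\mathcal P)=\emptyset$.

**Step 3: along any such sequence, eventually $z_n\in D_k^*$ for some $k=k(n)\to\infty$.** By (S), Step 1 and Proposition 4(a), we have $D(z_n,3d_n)\subset\Delta_j$ for some $j=j(n)\to\infty$.

Put $\Sigma_j=\beta_j(\mathcal P\cap\Delta_{j+1})$. By (6), this set has diameter $o(2^j)$. By Koebe's theorem, $\beta_j(\Delta_{j+1})$ contains its $2^j/C$-neighbourhood. But $z_n\notin\beta_j(\Delta_{j+1})$, because $z_{n+1}$ is bounded. So if $\Sigma_j$ meets $D(z_n,3d_n)$, then $\operatorname{diam}\Sigma_j=o(d_n)$.

Hence at most one of the three points in (S) lies in $\Sigma_j$, and at least two are targets. In particular, $j=j_k$ for some $k$. By (8) and Lemma 2(c), the targets in $\Delta_{j_k}$ are at least $\frac12\eta_{k-1}^2|r_k|$ apart and lie in $W_k(D(0,4m_{k-1}^2))$. Our two targets are between $d_n/3$ and $6d_n$ apart, so
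$$d_n\ge\eta_{k-1}^2|r_k|/12,\qquad W_k^{-1}(z_n)=O(m_{k-1}^2).\tag{12}$$

Suppose $z_n\notin D_k$. By (4), the point $W_k^{-1}(z_n)$ is within $O(1/m_k)$ of the complement of $B_k$. Lemma 2(c) and Proposition 4(b) then give $d_n\le2\delta_k|r_k|$. This contradicts (12).

So $z_n\in D_k$. Since $D_k$ misses $\mathcal P$, (S) gives $d_n\ge(1-o(1))\operatorname{dist}(z_n,\partial D_k)$. Together with (12) and $(J_k)$, this forces $z_n\in D_k^*$.

**Conclusion.** The sets $f(D_k)$ are uniformly bounded. So by Step 3 there is $k_1$ such that $z_n\in D_k$ and $k\ge k_1$ imply $z_n\in D_k^*$. By Steps 2 and 3, such a pair $n,k$ exists.

Write $z_n=f^{M_k}(x)$ with $x\in G_{k+1}$. Then $f^{M_{k+1}}(x)$ is a point of the orbit of $z$ in $D_{k+1}$, so it lies in $D_{k+1}^*$. Since $f^{M_{k+1}}$ is injective on $G_{k+1}$, we get $x\in G_{k+2}$. By induction and (11), $x\in K$. As $x\in\mathcal F$, it follows that $x\in\operatorname{int}K$.

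Thus $\mathcal F$ is the grand orbit of $\operatorname{int}K$, and every Fatou component is wandering. Each component is mapped into some $D_k$ by an iterate. The corresponding inverse branch extends to a neighbourhood of $\overline{D_k}$, because this closed Jordan domain misses $\mathcal P$. So the component is bounded. Univalence was shown in Section 6. This proves part 4 and completes the proof of the Theorem. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[BFJK] K. Barański, N. Fagella, X. Jarque, B. Karpińska, Fatou components and singularities of meromorphic functions, *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020).

[Bi] C. J. Bishop, Constructing entire functions by quasiconformal folding, *Acta Math.* 214 (2015).

[BL] C. J. Bishop, K. Lazebnik, Prescribing the postsingular dynamics of meromorphic functions, *Math. Ann.* 375 (2019).

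[BT] L. Boc Thaler, On the geometry of simply connected wandering domains, *Bull. London Math. Soc.* 53 (2021).

[EL] A. Eremenko, M. Lyubich, Dynamical properties of some classes of entire functions, *Ann. Inst. Fourier* 42 (1992).

[FGJ] N. Fagella, S. Godillon, X. Jarque, Wandering domains for composition of entire functions, *J. Math. Anal. Appl.* 429 (2015).

[FJL] N. Fagella, X. Jarque, K. Lazebnik, Univalent wandering domains in the Eremenko–Lyubich class, *J. Anal. Math.* 139 (2019); arXiv:1711.10629.

[GK] L. Goldberg, L. Keen, A finiteness theorem for a dynamical class of entire functions, *Ergodic Theory Dynam. Systems* 6 (1986).

[GP] A. Glücksam, L. Pardo-Simón, Simply connected wandering domains of small order entire functions, arXiv:2511.23343.

[La] K. Lazebnik, Oscillating wandering domains for functions with escaping singular values, *J. London Math. Soc.* 103 (2021); arXiv:1904.10086.

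[LV] O. Lehto, K. I. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[MR] H. Mihaljević-Brandt, L. Rempe-Gillen, Absence of wandering domains for some real entire functions with bounded singular sets, *Math. Ann.* 357 (2013).

[MRW] D. Martí-Pete, L. Rempe, J. Waterman, Eremenko's conjecture, wandering lakes of Wada, and maverick points, *J. Amer. Math. Soc.* 38 (2025).

[MS] D. Martí-Pete, M. Shishikura, Wandering domains for entire functions of finite order in the Eremenko–Lyubich class, *Proc. London Math. Soc.* 120 (2020).

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
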